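\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cc}{\mathfrak c}
\newcommand{\lex}{<_{\mathrm{lex}}}

\title{Continuum-c.c.\ times $\aleph_2$-c.c.\ can be continuum-c.c.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a regular uncountable cardinal $\theta$ and a weakly compact cardinal
above it, we construct a model in which $\cc>\theta$ and graphs on the
continuum obey the following dichotomy:

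\smallskip

Every graph on $\cc$ either has an independent set of size $\cc$ or contains
Sierpi\'nski's graph on some set of order type $\theta$.

\smallskip

In this model every $\theta$-c.c.\ poset is $\cc$-Knaster, so its product with
any $\cc$-c.c.\ poset is $\cc$-c.c. The case $\theta=\aleph_2$ answers a
question of Shelah.
\end{abstract}

\maketitle

\section{Introduction}

A poset is \emph{$\lambda$-c.c.} if all its antichains have size less than
$\lambda$. It is \emph{$\lambda$-Knaster} if every sequence of $\lambda$ of its
elements has a subsequence of length $\lambda$ whose terms are pairwise
compatible. The product of a $\lambda$-Knaster poset and a $\lambda$-c.c.\
poset is $\lambda$-c.c., but the product of two $\lambda$-c.c.\ posets need not
be. Galvin and Laver \cite{Ga} showed that under CH there are two c.c.c.\ posets
whose product has an antichain of size $\cc$. Fleissner \cite{Fl} obtained such
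posets, with $\cc$ arbitrarily large, by adding Cohen reals. In ZFC, the
$\operatorname{cf}(\cc)$-c.c.\ is not productive by a theorem of Todor\v cevi\'c
\cite{To85}, and the $\aleph_2$-c.c.\ is not productive by a theorem of Shelah
\cite{Sh572}.

On the positive side, Shelah proved in \cite{Sh481} that, consistently, the
product of a $\cc$-c.c.\ poset and a c.c.c.\ poset is always $\cc$-c.c. He then
asked for the next case \cite[\S0, Question C(2)]{Sh546}: is it consistent that
$\cc\ge\aleph_2$ and that $P\times Q$ is $\cc$-c.c.\ whenever $P$ is
$\cc$-c.c.\ and $Q$ is $\aleph_2$-c.c.? We are not aware of an answer in the
literature.

We show that the answer is yes, relative to a weakly compact cardinal. In fact,
$\aleph_2$ can be replaced by any regular uncountable $\theta$ below the large
cardinal, and in our model every $\theta$-c.c.\ poset is $\cc$-Knaster. By the
theorem of Todor\v cevi\'c just quoted, one cannot go on to replace $\theta$ by
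$\cc$ itself.

The forcing belongs to the line of Shelah's consistency proofs for
$\cc\to[\theta]^2_3$ in \cite{Sh276,Sh546,Sh1258}, and it borrows from them.
Canonical systems of supports indexed by pairs go back to \cite{To86,Sh289}.
Our conditions, and the splitting requirement in Definition \ref{df:P}, are
close to those of \cite{Sh1258}. Guessing such systems in advance is an idea of
\cite{RS}, and letting them overlap like the branches of a tree is an idea of
\cite{Sh546}. The relation $\cc\to[\theta]^2_3$ does not say which colors occur
on the set of size $\theta$. What we need is an unbalanced relation, in which a
prescribed color must occur unless some set of full size avoids it.

Our notation for forcing is that of \cite{KuBook}. In particular, $q\le p$ means
that $q$ is stronger than $p$. Throughout, $\theta$ is a regular uncountable
cardinal, and limit ordinals are nonzero.

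\section{A partition relation implying the Knaster property}

We write $\lex$ for the lexicographic order, both on $2^\omega$ and on pairs of
incomparable members of $2^{<\omega}$.

\begin{definition}
(i) Let $X$ be a set of ordinals and let $\langle\eta_\alpha:\alpha\in X\rangle$
be distinct members of $2^\omega$. The associated \emph{Sierpi\'nski graph} is
\[
\big\{\{\alpha,\beta\}\in[X]^2:\alpha<\beta\text{ and }
\eta_\alpha\lex\eta_\beta\big\}.
\]

(ii) $\kappa\to(\kappa,S_\theta)$ means that for every $E\subset[\kappa]^2$,
either there is $H\in[\kappa]^\kappa$ with $[H]^2\cap E=\emptyset$, or $E$
includes a Sierpi\'nski graph on a subset of $\kappa$ of order type $\theta$.
\end{definition}

For $\kappa\le\cc$ one cannot ask for an uncountable complete graph in the second
alternative, as Sierpi\'nski's own example \cite{Si} shows. For chain conditions
this loss turns out not to matter.

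\begin{theorem}\label{tm:knaster}
If $\kappa\to(\kappa,S_\theta)$, then every $\theta$-c.c.\ poset is
$\kappa$-Knaster.
\end{theorem}

\begin{proof}
Let $\langle q_\alpha:\alpha<\kappa\rangle$ be a sequence in a poset $Q$, and let
$E$ consist of the pairs $\{\alpha,\beta\}$ for which $q_\alpha$ and $q_\beta$ are
incompatible. The first alternative gives the subsequence that we want. So assume
that $X$, of order type $\theta$, and $\langle\eta_\alpha:\alpha\in X\rangle$
witness the second. We find an antichain of size $\theta$ in $Q$.

For $\sigma\in2^{<\omega}$, call $(\beta,\alpha)\in X^2$ a
\emph{$\sigma$-inversion} if $\beta<\alpha$,
$\sigma^\frown1\subset\eta_\beta$, $\sigma^\frown0\subset\eta_\alpha$, and
$q_\alpha$ is compatible with $q_\beta$.

Suppose that for some $\sigma$ the first coordinates of the $\sigma$-inversions
are cofinal in $X$. Choose $\sigma$-inversions $(\beta_\nu,\alpha_\nu)$ for
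$\nu<\theta$ with $\alpha_\nu<\beta_{\nu'}$ whenever $\nu<\nu'$, and choose
$u_\nu\le q_{\alpha_\nu},q_{\beta_\nu}$. For $\nu<\nu'$ we have
$\eta_{\alpha_\nu}\lex\eta_{\beta_{\nu'}}$, so
$\{\alpha_\nu,\beta_{\nu'}\}\in E$. Hence $\{u_\nu:\nu<\theta\}$ is an antichain.

Otherwise, since $\operatorname{cf}(\theta)>\omega$, some nonempty final segment
$Y$ of $X$ contains no $\sigma$-inversion for any $\sigma$. Let $\beta<\alpha$ be
in $Y$. If $\eta_\beta\lex\eta_\alpha$, then $\{\alpha,\beta\}\in E$ by the choice
of $X$. If $\eta_\alpha\lex\eta_\beta$, then $\{\alpha,\beta\}\in E$ because
$(\beta,\alpha)$ is not an inversion. So $\{q_\alpha:\alpha\in Y\}$ is an
antichain.
\end{proof}

\begin{corollary}\label{co:prod}
If $\cc\to(\cc,S_\theta)$, then the product of a $\cc$-c.c.\ poset and a
$\theta$-c.c.\ poset is $\cc$-c.c.
\end{corollary}

The consistency of $\cc\to(\cc,S_\theta)$ is proved in Sections \ref{sc:forcing}
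and \ref{sc:con}. That proof leaves several questions open. First, $\theta$ is
fixed before the forcing is defined.

\begin{problem}
Is it consistent that $\cc>\aleph_2$ and every poset that is $\theta$-c.c.\ for
some $\theta<\cc$ is $\cc$-Knaster?
\end{problem}

\begin{problem}
Is it consistent that $\cc>\aleph_2$ and every $\aleph_2$-c.c.\ poset has
precaliber $\cc$?
\end{problem}

Our proof of the chain condition uses the finiteness of conditions. So it does
not settle the version of Shelah's question for higher cardinals, which is also
raised in \cite{Sh546}.

\begin{problem}
Let $\mu=\mu^{<\mu}$ be uncountable. Can the product of a $2^\mu$-c.c.\ poset and
a $\mu^+$-c.c.\ poset always be $2^\mu$-c.c.?
\end{problem}

\section{on the poset and its chain condition}\label{sc:forcing}

In this section $\kappa>\theta$ is a strongly inaccessible cardinal.

A \emph{precondition} is a finite partial function $p$ from $\kappa\times\theta$
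to $2^{<\omega}$. For $\xi<\kappa$ and $b\subset\kappa$ we put
\[
p[\xi]=\{i:(\xi,i)\in\dom(p)\},\qquad
\supp(p)=\{\xi:p[\xi]\ne\emptyset\},
\]
and $p|b=p\restriction(b\times\theta)$. For preconditions, $q\le p$ means that
$\dom(q)\supset\dom(p)$ and $q(z)\supset p(z)$ for all $z\in\dom(p)$.

\begin{definition}\label{df:array}
(i) An \emph{array} of limit length $\ell\le\kappa$ is a system
\[
\langle R,\ A_i,\ B_{ij},\ e,\ s^n_i,\ t^n_i,\ w^n_{ij}:
i<j<\ell,\ n<\omega\rangle
\]
with the following properties. The sets $R$, $A_i$, $B_{ij}$ are pairwise
disjoint subsets of $\kappa$, each of size at most $\theta$. We always write
\[
N_i=R\cup A_i,\qquad N_{ij}=R\cup A_i\cup A_j\cup B_{ij}.
\]
The objects $e$, $s^n_i$, $t^n_i$, $w^n_{ij}$ are preconditions whose supports
lie in $R$, $N_i$, $N_i$, $N_{ij}$ respectively, and
\[
w^n_{ij}|N_i=s^n_i,\qquad w^n_{ij}|N_j=t^n_j.
\]
A \emph{subarray} is obtained by keeping a set of indices of limit order type and
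renumbering it in increasing order.

(ii) A \emph{ladder} $L$ is an array of length $\ell\le\theta$ together with a
strictly increasing continuous sequence $\langle\gamma_j:j\le\ell\rangle$ in
$\kappa$, such that $R\subset\gamma_0$ and
\[
A_j\cup\bigcup_{i<j}B_{ij}\subset[\gamma_j,\gamma_{j+1})\qquad(j<\ell).
\]
Its \emph{top} is $\gamma_\ell$. For limit $m\le\ell$, the ladder
$L\restriction m$, of length $m$ and with top $\gamma_m$, is defined in the
obvious way.

(iii) Let $\vec g=\langle g_\rho:\rho<\kappa\rangle$ be a sequence of members of
$V_\kappa$. A ladder $L$ of length $\theta$ is \emph{recorded} by $\vec g$ if
$g_{\gamma_m}=L\restriction m$ for every limit $m\le\theta$.
\end{definition}

Let $\mathbb C$ be the poset of all functions from ordinals below $\kappa$ into
$V_\kappa$, ordered by extension. Since $|V_\kappa|=\kappa$, it is equivalent to
adding one Cohen subset of $\kappa$, and it does not change $V_\kappa$.

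\begin{lemma}\label{lm:guess}
Let $\vec g$ be $\mathbb C$-generic. In $V[\vec g]$, every array of length
$\kappa$ has a subarray that is the array of a ladder recorded by $\vec g$.
\end{lemma}

\begin{proof}
Fix a name for an array of length $\kappa$ and a condition in $\mathbb C$. Below
that condition we build a decreasing sequence $\langle\sigma_j:j\le\theta\rangle$,
with $\gamma_j=\dom(\sigma_j)$, and an increasing sequence
$\langle\alpha_j:j<\theta\rangle$ of indices. Let $\sigma_0$ decide $R$ and $e$,
with $R\subset\gamma_0$.

At a limit $j\le\theta$, let $\sigma_j$ be the union of the earlier conditions.
The data decided so far form a ladder $L_j$ of length $j$ with top $\gamma_j$.
Put $\sigma'_j=\sigma_j\cup\{(\gamma_j,L_j)\}$. For other $j$ put
$\sigma'_j=\sigma_j$.

Now let $j<\theta$. For $\alpha$ above all $\alpha_i$ with $i<j$, the sets
$A_\alpha\cup\bigcup_{i<j}B_{\alpha_i\alpha}$ are forced to be pairwise disjoint.
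So all but fewer than $\kappa$ of them miss $\gamma_j$. Extend $\sigma'_j$ to a
condition $\sigma_{j+1}$ that decides such an index $\alpha_j$, together with all
entries of the array indexed by $\alpha_j$ or by a pair $\alpha_i,\alpha_j$. We
take $\gamma_{j+1}$ above $\gamma_j$ and above all the sets just decided.

Then $\sigma'_\theta$ forces that $L_\theta$ is as required.
\end{proof}

Fix any sequence $\vec g$ as in Definition \ref{df:array}(iii). We are going to
declare certain ordinals $\xi<\kappa$ \emph{active}. For active $\xi$, the object
$g_\xi$ will be a ladder of length $\theta$ with top $\xi$, and we let
$a(\xi)\subset\xi$ be the union of its sets $N_{ij}$. For inactive $\xi$ we let
$a(\xi)=\emptyset$. A set $b\subset\kappa$ is \emph{closed} if $a(\xi)\subset b$
for all $\xi\in b$.

\begin{definition}\label{df:P}
(i) The poset $P$ consists of the preconditions $p$ that satisfy the following
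requirements at every active $\xi\in\supp(p)$. The notation refers to the ladder
$g_\xi$.
\begin{enumerate}
\item $p\le e$.
\item If $i,j\in p[\xi]$ are distinct, then $p(\xi,i)$ and $p(\xi,j)$ are
incomparable.
\item If $p(\xi,i)\lex p(\xi,j)$, then there is $n$ such that $p\le s^n_i$ and
$p\le t^n_j$, and also $p\le w^n_{ij}$ in case $i<j$.
\end{enumerate}
For $b\subset\kappa$ we put $P_b=\{p\in P:\supp(p)\subset b\}$.

(ii) An array is \emph{suitable} if its sets $R$, $N_i$, $N_{ij}$ are closed, its
preconditions belong to $P$, and it satisfies this \emph{splitting requirement}:
for every $i$ and every $p\in P_{N_i}$ with $p\le e$, there are $n<\omega$ and
$p',p''\in P_{N_i}$ such that
\[
p'\le p,s^n_i,\qquad p''\le p,t^n_i,\qquad p'|R=p''|R.
\]

(iii) An ordinal $\xi$ is \emph{active} if $g_\xi$ is a ladder with top $\xi$
that is recorded by $\vec g$ and whose array is suitable.
\end{definition}

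This is a legitimate recursion. Indeed, the suitability of an array whose sets
lie in $\xi$ depends only on which ordinals below $\xi$ are active. Note that
each $a(\xi)$ is closed and has size at most $\theta$, and that a subarray of a
suitable array is suitable.

\begin{lemma}\label{lm:glue}
Let $p\in P$.
\begin{enumerate}[(a)]
\item If $b$ is closed, then $p|b\in P$.
\item If $r\le p$ is a precondition and $r|\{\xi\}=p|\{\xi\}$, then $r$ satisfies
the requirements at $\xi$.
\item If $q\in P_b$ and $q\le p|b$, then $q\cup p|(\kappa\setminus b)$ belongs to
$P$ and extends both $p$ and $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Once $p|\{\xi\}$ is fixed, the requirements at $\xi$ only ask that $p$ extend
certain preconditions with supports in $a(\xi)$. This gives (a) and (b), and (c)
follows from (b).
\end{proof}

The next lemma is the heart of the matter. Two active ordinals may constrain the
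same coordinates. Because their ladders are recorded, they will do so in the same
way wherever a conflict could arise.

\begin{lemma}\label{lm:ccc}
$P$ is c.c.c.
\end{lemma}

\begin{proof}
Call a sequence $\langle c_\nu:\nu<\omega_1\rangle$ in $P$ \emph{tidy} if the
supports form a $\Delta$-system, with root $F$ say, and the following hold for
every $\xi\in F$:
\begin{itemize}
\item the sets $c_\nu[\xi]$ all have the same size, and we let $i^{\xi,k}_\nu$ be
the $k$-th element of $c_\nu[\xi]$;
\item for each $k$, the value $c_\nu(\xi,i^{\xi,k}_\nu)$ does not depend on $\nu$,
and the sequence $\langle i^{\xi,k}_\nu:\nu<\omega_1\rangle$ is constant or
strictly increasing;
\item if $\nu\ne\nu'$ and $i^{\xi,k}_\nu=i^{\xi,k'}_{\nu'}$, then $k=k'$.
\end{itemize}
By the $\Delta$-system lemma, every $\omega_1$-sequence in $P$ has a tidy
subsequence. (Subsequences are always uncountable.)

A \emph{column} of a tidy sequence is a pair $x=(\xi,k)$ such that $\xi\in F$ is
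active and $\langle i^x_\nu:\nu<\omega_1\rangle$ is strictly increasing. We say
that $x$ lies \emph{at} $\xi$. There are only finitely many columns. Using the
ladder $g_\xi$, with $i=i^x_\nu$, put
\[
J^x_\nu=[\gamma_i,\gamma_{i+1}),\qquad A^x_\nu=A_i\subset J^x_\nu.
\]
The \emph{height} of $x$ is $h(x)=\gamma_m$, where $m=\sup_\nu i^x_\nu$. Thus
$h(x)\le\xi$, and the intervals $J^x_\nu$ increase cofinally to $h(x)$. Passing to
a subsequence does not change the height. Since $g_\xi$ is recorded, we have
\begin{equation}\label{eq:coh}
g_\xi\restriction m=g_{h(x)}.
\end{equation}
So all columns of a given height $h$ take their data from the single ladder
$g_h$, even if they lie at different ordinals.

Say that $x$ is \emph{ready at} $\nu$ if, with $i=i^x_\nu$, there are $n$ and
$p',p''\in P_{N_i}$ such that
\begin{equation}\label{eq:ready}
p'\le c_\nu|N_i,\,s^n_i,\qquad p''\le c_\nu|N_i,\,t^n_i,\qquad
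p'|R=p''|R=c_\nu|R.
\end{equation}
This property survives the replacement of $c_\nu$ by any stronger condition $c$
with $c|A_i=c_\nu|A_i$. Indeed, by Lemma \ref{lm:glue}, the conditions
$c|R\cup p'|A_i$ and $c|R\cup p''|A_i$ serve as new witnesses.

Say that $x$ is \emph{ready} if it is ready at all but countably many $\nu$. The
\emph{rank} of a tidy sequence is the largest height of a column that is not
ready, or $0$ if there is no such column.

Suppose that $P$ is not c.c.c., and let $\langle c_\nu:\nu<\omega_1\rangle$ be a
tidy antichain of the least possible rank.

\begin{claim}
Every column is ready.
\end{claim}

\begin{proof}
Otherwise the rank is some $h>0$. Let $R$ and $\gamma_0$ be those of the ladder
$g_h$, so that $R\subset\gamma_0<h$.

Fix $\nu$ and treat the columns $x$ of height $h$ one after another. With
$i=i^x_\nu$, we have $c_\nu|N_i\le e$ by requirement (1). Apply the splitting
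requirement to $c_\nu|N_i$ to obtain $n,p',p''$, and replace $c_\nu$ by
$p'|R\cup c_\nu|(\kappa\setminus R)$. This makes $x$ ready at $\nu$, and it changes
$c_\nu$ only on $R$. Since $R$ misses $A^y_\nu$ for every column $y$ of height
$h$, all these columns are ready at $\nu$ when we finish.

If $h(y)>h$, then $A^y_\nu$ misses $R$ for all but countably many $\nu$, so $y$
stays ready.

The strengthened conditions still form an antichain. Pass to a tidy subsequence.
A column of it that lies at some $\xi\in R$ has height at most $\xi<h$. A column
that lies at some $\xi\notin R$ is one of the old columns, so it is ready if its
height is at least $h$. The new rank is therefore less than $h$, a contradiction.
\end{proof}

Discarding countably many terms, we may now assume that every column $x$ is ready
at every $\nu$, that $A^x_\nu\cap F=\emptyset$, and that
\begin{equation}\label{eq:sep}
h(x)<h(y)\quad\text{implies}\quad h(x)\le\min J^y_\nu\ \text{ for all }\nu.
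\end{equation}

Fix $\nu$. By \eqref{eq:coh} and \eqref{eq:sep}, the sets $A^x_\nu$ and $A^y_\nu$
are disjoint unless $h(x)=h(y)$ and $i^x_\nu=i^y_\nu$. In the latter case
\eqref{eq:ready} says the same thing for $x$ and for $y$. For each column $x$
choose witnesses $n^x_\nu,p',p''$ to \eqref{eq:ready}, using the same witnesses
for such coinciding columns.

Obtain $p_\nu$ from $c_\nu$ by replacing, for every $x$, its part on $A^x_\nu$ by
$p'|A^x_\nu$. Obtain $q_\nu$ in the same way using $p''$. Then $p_\nu$ extends
$c_\nu$ and each of the conditions $p'$, so $p_\nu\in P$ by Lemma
\ref{lm:glue}(b). Likewise $q_\nu\in P$ and $q_\nu\le c_\nu$. Both agree with
$c_\nu$ on $F$, and
\begin{equation}\label{eq:twin}
p_\nu\le s^n_i,\quad q_\nu\le t^n_i\qquad\text{for }i=i^x_\nu,\ n=n^x_\nu.
\end{equation}

Put $D_\nu=\supp(p_\nu)\cup\supp(q_\nu)$. An ordinal outside $F$ belongs to only
finitely many $D_\nu$. So, after passing to a subsequence, we may assume that:
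\begin{itemize}
\item the sets $D_\nu$ have the same size $d$ and form a $\Delta$-system with root
$F$;
\item $n^x_\nu$ does not depend on $\nu$;
\item for any two distinct columns $x,y$ at the same $\xi$, a single $n$ witnesses
requirement (3) for the pair $i^x_\nu,i^y_\nu$ in every $c_\nu$.
\end{itemize}

For $\nu<\nu'$ and columns $x,y$ at the same $\xi$, possibly equal, call
$\{i^x_\nu,i^y_{\nu'}\}$ a \emph{cross pair at} $\xi$. Let $B^{xy}_{\nu\nu'}$ be
the set $B_{ij}$ of the ladder $g_\xi$ that is indexed by this pair.

\begin{claim}\label{cl:fresh}
There are $\nu<\nu'$ such that every $B^{xy}_{\nu\nu'}$ misses
$D_\nu\cup D_{\nu'}$.
\end{claim}

\begin{proof}
For fixed $x,y$, distinct pairs $\nu<\nu'$ give distinct cross pairs, and hence
disjoint sets $B^{xy}_{\nu\nu'}$. Let $k$ be the number of columns and let
$K<\omega$. Among the pairs $\nu<\nu'<K$, at most $Kdk^2$ have some
$B^{xy}_{\nu\nu'}$ that meets $\bigcup_{\mu<K}D_\mu$. For large $K$ this is less
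than $\binom K2$.
\end{proof}

Fix such $\nu<\nu'$. By tidiness, $r_0=p_\nu\cup q_{\nu'}$ is a precondition.
Modify it as follows: for each column $x$, lying at $\xi$ say, append $0$ to the
value at $(\xi,i^x_\nu)$ and append $1$ to the value at $(\xi,i^x_{\nu'})$. Call
the result $r_1$. Then $r_1\le p_\nu,q_{\nu'}$.

Consider a cross pair $\{i^x_\nu,i^y_{\nu'}\}$ at $\xi$. The values of $r_1$ at
its two members are incomparable. For $x=y$ we have just arranged this. For
$x\ne y$ it follows from requirement (2) for $c_\nu$ and from tidiness. Name the
two members $i,j$ so that $r_1(\xi,i)\lex r_1(\xi,j)$. Then
\begin{equation}\label{eq:cert}
r_1\le s^n_i\ \text{ and }\ r_1\le t^n_j\quad\text{for some }n.
\end{equation}
For $x=y$ this follows from \eqref{eq:twin}, since $n^x_\nu=n^x_{\nu'}$. For
$x\ne y$, use the $n$ that witnesses requirement (3) for $x,y$ in both $c_\nu$
and $c_{\nu'}$.

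If $i>j$, then \eqref{eq:cert} is all that requirement (3) asks of this pair. If
$i<j$, we say that the cross pair \emph{makes the demand} $(h,i,j)$, where
$h=\max\{h(x),h(y)\}$. By \eqref{eq:sep}, the larger index $j$ comes from a column
of height $h$. So $B_{ij}$ lies in an interval $J^z_\nu$ or $J^z_{\nu'}$ with
$h(z)=h$. Moreover, by \eqref{eq:coh}, the set $B_{ij}$ and the conditions
$s^n_i,t^n_j,w^n_{ij}$ are entries of the ladder $g_h$. They therefore depend only
on the demand, and not on $\xi$.

Distinct demands have disjoint sets $B_{ij}$. For equal $h$ this holds because
$g_h$ is a ladder, and for different $h$ it holds by \eqref{eq:sep}. All these
sets miss $\supp(r_1)$ by Claim \ref{cl:fresh}.

For each demand $(h,i,j)$, choose one $n$ as in \eqref{eq:cert} and add
$w^n_{ij}|B_{ij}$ to $r_1$. Let $r$ be the resulting precondition. Since
\[
w^n_{ij}=s^n_i\cup t^n_j\cup w^n_{ij}|B_{ij},
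\]
we have $r\le w^n_{ij}$. So this one $n$ verifies requirement (3) for every cross
pair that makes the demand $(h,i,j)$.

We check that $r\in P$. At an active $\xi\in\supp(r)\setminus F$, the precondition
$r$ agrees with $p_\nu$, with $q_{\nu'}$, or with one of the chosen $w^n_{ij}$,
and it extends that condition. So Lemma \ref{lm:glue}(b) applies. At an active
$\xi\in F$, requirement (1) holds because $r\le c_\nu$. Pairs inside $c_\nu[\xi]$
or inside $c_{\nu'}[\xi]$ inherit (2) and (3), since lengthening incomparable
strings does not change their order. Every other pair in $r[\xi]$ is a cross pair,
and those have been dealt with.

Thus $r$ is a common extension of $c_\nu$ and $c_{\nu'}$, a contradiction.
\end{proof}

\begin{proposition}\label{pr:generic}
\begin{enumerate}[(a)]
\item $P$ forces $\cc=\kappa$.
\item If $\xi$ is active, then, in the notation of $g_\xi$, some extension of $e$
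forces the following. There are $X\in[\theta]^\theta$ and distinct
$\eta_i\in2^\omega$, for $i\in X$, such that whenever $i<j$ are in $X$ and
$\eta_i\lex\eta_j$, some $w^n_{ij}$ is in the generic filter.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Successor ordinals are inactive, so they add $\kappa$ distinct Cohen reals.
On the other hand, $P$ is c.c.c.\ and $|P|^{\aleph_0}=\kappa$.

(b) For a generic $G$, let $X=\bigcup\{p[\xi]:p\in G\}$, and for $i\in X$ let
$\eta_i$ be the union of the strings $p(\xi,i)$ with $p\in G$. The values of a
condition can be lengthened freely, so $\eta_i\in2^\omega$. Requirements (2) and
(3) give everything except $|X|=\theta$.

If $e$ forced $X$ to be bounded in $\theta$, then by the c.c.c.\ it would force
$X\subset i$ for some fixed $i<\theta$. This is impossible, since
$e\cup\{((\xi,i),\emptyset)\}$ is a condition.
\end{proof}

\section{on the consistency of $\cc\to(\cc,S_\theta)$}\label{sc:con}

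We can now state and prove the main result.

\begin{theorem}\label{tm:main}
Assume GCH, and let $\kappa>\theta$ be weakly compact. There is a cofinality
preserving forcing extension in which $\cc=\kappa$ and $\cc\to(\cc,S_\theta)$.
\end{theorem}

Take $\theta=\aleph_2$ and apply Theorem \ref{tm:knaster} and Corollary
\ref{co:prod}. Since a weakly compact cardinal is weakly compact in $L$, we
obtain the answer to Shelah's question.

\begin{corollary}
If a weakly compact cardinal is consistent, then it is consistent that
$\cc>\aleph_2$, that every $\aleph_2$-c.c.\ poset is $\cc$-Knaster, and that the
product of any $\cc$-c.c.\ poset with any $\aleph_2$-c.c.\ poset is $\cc$-c.c.
\end{corollary}

We use two standard facts about a weakly compact $\kappa$. The first is that
$\kappa\to(\kappa)^n_\lambda$ for all $n<\omega$ and $\lambda<\kappa$. The second
is due to Silver, see \cite{Ku}.

\begin{proposition}\label{pr:silver}
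Assume GCH and let $\kappa$ be weakly compact. The Easton support iteration that
adds a Cohen subset to each inaccessible $\delta\le\kappa$ preserves cofinalities
and keeps $\kappa$ weakly compact.
\end{proposition}

We force with this iteration and regard its last step as forcing with
$\mathbb C$. For the rest of the section we work in the resulting model. Here
$\kappa$ is weakly compact, and we have a sequence $\vec g$ that satisfies the
conclusion of Lemma \ref{lm:guess}. Let $P$ be the poset defined from $\vec g$.

The following is a form of the double $\Delta$-system lemma of
\cite{To86,Sh289}. We include its short proof.

\begin{lemma}\label{lm:canon}
Let $K\in[\kappa]^\kappa$, and for $\alpha<\beta$ in $K$ let $M_{\alpha\beta}$ be
a nonempty closed set of size at most $\theta$. Then there are
$H\in[K]^\kappa$ and pairwise disjoint sets $R$, $A_\alpha$, $B_{\alpha\beta}$
(for $\alpha<\beta$ in $H$), each of size at most $\theta$, such that:
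\begin{enumerate}[(a)]
\item $R$, $N_\alpha=R\cup A_\alpha$ and
$N_{\alpha\beta}=R\cup A_\alpha\cup A_\beta\cup B_{\alpha\beta}$ are closed;
\item $M_{\alpha\beta}\subset N_{\alpha\beta}$;
\item every ordinal that lies in all the sets $M_{\alpha\beta}$ lies in $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $M_{\alpha\beta}=\{m_\tau(\alpha,\beta):\tau<\theta\}$. Color each
four-element subset of $K$ by the pattern of equalities among the values of the
functions $m_\tau$ on its pairs. There are at most $2^\theta<\kappa$ colors, so
there is a homogeneous $H_0\in[K]^\kappa$. On $H_0$, the truth of an equation
$m_\tau(\alpha,\beta)=m_{\tau'}(\gamma,\delta)$ depends only on $\tau$, $\tau'$
and the relative order of $\alpha,\beta,\gamma,\delta$. Let $H$ consist of the
elements of $H_0$ that occupy limit positions in its increasing enumeration.

For each $\xi$ that lies in some $M_{\alpha\beta}$ with $\alpha<\beta$ in $H$, put
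\[
u(\xi)=\bigcap\big\{\{\gamma,\delta\}\in[H]^2:\xi\in M_{\gamma\delta}\big\}.
\]
Let $R$, $A_\alpha$, $B_{\alpha\beta}$ be the sets of those $\xi$ for which
$u(\xi)$ is $\emptyset$, $\{\alpha\}$, $\{\alpha,\beta\}$ respectively. These sets
are pairwise disjoint and satisfy (b) and (c). If $\zeta\in a(\xi)$, then
$u(\zeta)\subset u(\xi)$, because each $M_{\gamma\delta}$ is closed. This gives
(a).

It remains to bound the sizes. Suppose that $\xi=m_\tau(\alpha,\beta)$ and
$\beta\notin u(\xi)$. Then $\xi=m_{\tau'}(\gamma,\delta)$ for some $\tau'$ and
some $\gamma<\delta$ in $H\setminus\{\beta\}$. Replacing $\beta$ by its successor
$\beta'$ in $H_0$ does not change the relative order of the four ordinals. Hence
$m_\tau(\alpha,\beta)=m_\tau(\alpha,\beta')$, and by homogeneity $m_\tau$ does
not depend on its second argument on $H_0$. In the same way, if
$\alpha\notin u(\xi)$, then $m_\tau$ does not depend on its first argument.

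So each $\tau$ contributes at most one element to $R$ and at most two elements to
each $A_\alpha$. Finally, $B_{\alpha\beta}\subset M_{\alpha\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
By Lemma \ref{lm:ccc} and Proposition \ref{pr:generic}(a), $P$ preserves
cofinalities and forces $\cc=\kappa$. Let $\dot E$ be a $P$-name for a subset of
$[\kappa]^2$ and let $e\in P$. It suffices to find an extension of $e$ that forces
one of the two alternatives of $\kappa\to(\kappa,S_\theta)$ for $\dot E$.

For $\alpha<\beta$, let $W_{\alpha\beta}$ be an antichain that is maximal among
the conditions below $e$ that force $\{\alpha,\beta\}\in\dot E$. It is countable.
There is $K\in[\kappa]^\kappa$ on whose pairs the sets $W_{\alpha\beta}$ are
either all empty or all nonempty. If they are all empty, then $e$ forces
$[K]^2\cap\dot E=\emptyset$ and we are done. So assume that
\[
W_{\alpha\beta}=\{w^n_{\alpha\beta}:n<\omega\}\qquad
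(\alpha<\beta\text{ in }K),
\]
with repetitions allowed.

Choose a nonempty closed set $M_{\alpha\beta}$ of size at most $\theta$ that
includes the supports of all the $w^n_{\alpha\beta}$, and hence $\supp(e)$. Apply
Lemma \ref{lm:canon}. Then $\supp(e)\subset R$ and
$w^n_{\alpha\beta}\in P_{N_{\alpha\beta}}$.

Shrinking $H$, we may assume that all the $A_\alpha$ have the same cardinality.
Fix a set $N\supset R$ and bijections $\pi_\alpha:N_\alpha\to N$ that are the
identity on $R$. They act on preconditions through the first coordinate, and this
action preserves $\le$. Since $2^\theta<\kappa$, we may shrink $H$ again so that
\begin{itemize}
\item $\pi_\alpha[P_{N_\alpha}]$ is the same set $\bar P$ for all $\alpha\in H$;
\item for each $n$, the members
$\bar s^n=\pi_\alpha(w^n_{\alpha\beta}|N_\alpha)$ and
$\bar t^n=\pi_\beta(w^n_{\alpha\beta}|N_\beta)$ of $\bar P$ do not depend on the
pair $\alpha<\beta$ from $H$.
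\end{itemize}
Put $s^n_\alpha=\pi_\alpha^{-1}(\bar s^n)$ and
$t^n_\alpha=\pi_\alpha^{-1}(\bar t^n)$. Up to renumbering $H$, we now have an
array of length $\kappa$. It satisfies all the conditions for being suitable,
except perhaps the splitting requirement.

\medskip
Case 1: the splitting requirement holds.
\medskip

By Lemma \ref{lm:guess} there are indices $\alpha_i\in H$, increasing in
$i<\theta$, whose subarray is the array of a recorded ladder. The top $\xi$ of
this ladder is active. Each $w^n_{\alpha_i\alpha_j}$ forces
$\{\alpha_i,\alpha_j\}\in\dot E$. So by Proposition \ref{pr:generic}(b), some
extension of $e$ forces that $\dot E$ includes a Sierpi\'nski graph on the set
$\{\alpha_i:i\in X\}$, which has order type $\theta$.

\medskip
Case 2: the splitting requirement fails.
\medskip

Then there is $\bar p\in\bar P$ with $\bar p\le e$ for which there are no $n$ and
$\bar p',\bar p''\in\bar P$ such that
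\begin{equation}\label{eq:nosplit}
\bar p'\le\bar p,\bar s^n,\qquad\bar p''\le\bar p,\bar t^n,\qquad
\bar p'|R=\bar p''|R.
\end{equation}
For $\alpha\in H$ put $p_\alpha=\pi_\alpha^{-1}(\bar p)\in P_{N_\alpha}$. All these
conditions have the same restriction $p^*$ to $R$, and $p^*\le e$. Let $\dot Y$
name the set of $\alpha\in H$ for which $p_\alpha$ is in the generic filter.

The condition $p^*$ forces $|\dot Y|=\kappa$. Indeed, let $q\le p^*$. For all but
finitely many $\alpha\in H$, the set $A_\alpha$ misses $\supp(q)$. For such
$\alpha$, Lemma \ref{lm:glue}(b) shows that $q\cup p_\alpha|A_\alpha$ is a common
extension of $q$ and $p_\alpha$. So $\dot Y$ is forced to be unbounded in
$\kappa$.

It is also forced that $[\dot Y]^2\cap\dot E=\emptyset$. Otherwise there are
$\alpha<\beta$ in $H$ and $q\le p_\alpha,p_\beta$ forcing
$\{\alpha,\beta\}\in\dot E$. Since $q\le e$ and $W_{\alpha\beta}$ is maximal, we
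may assume that $q\le w^n_{\alpha\beta}$ for some $n$. But then
\[
\bar p'=\pi_\alpha(q|N_\alpha),\qquad\bar p''=\pi_\beta(q|N_\beta)
\]
belong to $\bar P$ and satisfy \eqref{eq:nosplit}, a contradiction.

Thus $p^*$ forces the first alternative.
\end{proof}

\section{what if only Cohen reals are added?}

At inactive ordinals, $P$ simply adds Cohen reals. We close with a folklore
argument showing that this part of the forcing would not suffice by itself, no
matter how large $\kappa$ is.

\begin{proposition}
Let $\kappa$ be uncountable. After adding $\kappa$ Cohen reals,
$\kappa\to(\kappa,S_{\omega_1})$ fails.
\end{proposition}

\begin{proof}
Force with the finite partial functions from $[\kappa]^2$ to $2$, and let
$E\subset[\kappa]^2$ be the generic graph. Let $A\subset\kappa$ be a countably
infinite set in the extension. There is a countable $C\supset A$ in the ground
model such that $A\in V[E\cap[C]^2]$. For $\beta\notin C$, the set of neighbors of
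$\beta$ in $C$ is Cohen generic over this model. So $\beta$ has both a neighbor
and a non-neighbor in $A$. In particular, $E$ has no uncountable independent set.

Suppose that $E$ includes the Sierpi\'nski graph of
$\langle\eta_\alpha:\alpha\in X\rangle$, where $X$ has order type $\omega_1$. There
is $\sigma\in2^{<\omega}$ such that both sets
$X_k=\{\alpha\in X:\sigma^\frown k\subset\eta_\alpha\}$, for $k<2$, are
uncountable. Let $A$ consist of the first $\omega$ elements of $X_0$. Then
uncountably many members of $X_1$ are joined to all of $A$, contrary to the
previous paragraph.
\end{proof}

\end{document}
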